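\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ggg{\mathfrak g}
\def\aaa{\mathfrak a}
\def\bbb{\mathfrak b}
\def\mmm{\mathfrak m}
\def\sss{\mathfrak s}
\def\ttt{\mathfrak t}
\def\bbc{\mathbb C}
\def\bbq{\mathbb Q}
\def\bbz{\mathbb Z}
\def\sfr{\mathsf r}
\def\calf{\mathcal F}
\def\half{\tfrac12}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Highest weight theory for minimal finite $W$-superalgebras]{A short approach to highest weight theory for minimal finite $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

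\begin{abstract}
Let $U(\ggg,e)$ be the minimal finite $W$-superalgebra of a basic classical Lie superalgebra $\ggg$, with $\dim\ggg(-1)_{\bar1}$ odd. We give short proofs of the theorems of Zeng and Shu on its Verma modules, its simple modules and its category $\mathcal O$. We start from the definition of $U(\ggg,e)$ and use no presentation of this algebra. The classification stated by Zeng and Shu is false, because it omits the simple modules of type $M$. We give counterexamples and prove the corrected classification.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
This paper revisits the highest weight theory that Zeng and Shu \cite{ZS} developed for minimal finite $W$-superalgebras. Its aim is a short proof of their three main theorems. Their list of simple modules is incomplete, so \cite[Theorems 0.1(3), 0.3(1) and 0.3(3)]{ZS} are false as stated. We prove these statements with the complete list, and we prove all the other parts of the three theorems. One numerical constant also needs correction (Remark \ref{constant}).

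\subsection{}
Premet \cite[\S7]{P} introduced Verma modules for minimal finite $W$-algebras and realized them inside parabolically induced Whittaker modules. Brundan--Goodwin--Kleshchev \cite{BGK} and Losev \cite{Lo} treated arbitrary nilpotent elements. For superalgebras, the proof in \cite{ZS} rests on a PBW theorem obtained by reduction modulo $p$ \cite{ZS1} and on the commutator formulas of \cite{ZS2}. It then needs a long induction to show that a certain span of monomials is a left ideal \cite[Appendix B]{ZS}, and a term-by-term evaluation of the generators on an induced module \cite[\S3]{ZS}.

More recently, Kac--M\"oseneder Frajria--Papi \cite{KMP} studied Verma modules for the Ramond Zhu algebras of the unitary minimal $W$-algebras, after computing these algebras. Cheng--Wang \cite{CW} and Chen--Cheng \cite{CC} extended Losev's approach to superalgebras, through a decomposition of a completed enveloping algebra \cite{SX}.

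\subsection{}
We reverse the order of \cite{P,ZS} and begin with the induced module. An elementary projection identifies Whittaker vectors with coinvariants. This gives both the PBW theorem and the character of the space of Whittaker vectors. A comparison of characters then replaces the induction on monomials, and a symmetry argument replaces the evaluation of the generators. No earlier result about $W$-algebras is used.

Several ingredients are borrowed. The projection is the one in Kashiwara's lemma for Weyl algebras. Weyl generators in $U(\ggg)[f^{-1}]$ were used for Lie algebras by Premet \cite{P} and by Liu \cite{Li}, and Kalmykov \cite{Ka} constructed a projector onto Whittaker vectors in type $A$. The element $S$ below is the Scasimir element of $\mathfrak{osp}(1|2)$ \cite{Pi,ABF}; for the $W$-algebra of $\mathfrak{osp}(1|2)$ see Poletaeva--Serganova \cite{PS} and Genra \cite{G}. The formal highest weight arguments and the use of traces follow \cite[\S7]{P} and \cite{ZS}. The finite length argument is the usual one with central characters, as in \cite{MS}.

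\subsection{}\label{setup}
Let $\ggg$ be a basic classical simple Lie superalgebra with Cartan subalgebra $\mathfrak h$. Let $-\theta$ be a minimal root, with $\mathfrak{sl}(2)$-triple $(e,h,f)$. Thus $\ad h$ gives a grading $\ggg=\bigoplus_{i=-2}^2\ggg(i)$ with $\ggg(2)=\bbc e$ and $\ggg(-2)=\bbc f$. The centralizer of $e$ is $\ggg^e=\ggg^e(0)\oplus\ggg(1)\oplus\bbc e$, and $\ggg(0)=\bbc h\oplus\ggg^e(0)$. Normalize the invariant form by $(e,f)=1$, and put $\chi=(e,\cdot)$ and $\ttt=\mathfrak h\cap\ggg^e$.

\emph{We assume throughout that $\sfr=\dim\ggg(-1)_{\bar1}$ is odd.} Then $\theta/2$ is an odd root. By the tables of \cite{KW}, either $\ggg=\mathfrak{spo}(2n|m)$ with $m$ odd and $\ggg^e(0)=\mathfrak{spo}(2n-2|m)$, or $\ggg=G(3)$ with $\ggg^e(0)=G_2$.

Fix a simple system containing $\theta/2$, and let $h_0\in\ttt$ take the value $1$ on the other simple roots. For an $\ad h_0$-stable subspace $X\subset\ggg$, write $X=X_-\oplus X_0\oplus X_+$ according to the sign of the eigenvalues. Then $\ggg_0=\ttt\oplus\sss$ with $\sss\cong\mathfrak{osp}(1|2)$. Choose root vectors $E,F\in\sss$ for $\pm\theta/2$ such that, in $U(\sss)$,
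\[
E^2=e,\qquad F^2=-f,\qquad EF+FE=h.
\]

Put $\mmm=\bbc f\oplus\ggg(-1)_+$. A $\ggg$-module $M$ is a \emph{Whittaker module} if $x-\chi(x)$ acts locally nilpotently for all $x\in\mmm$. The common kernel of these operators is denoted $\Wh(M)$. Let $Q_\chi=U(\ggg)\otimes_{U(\mmm)}\bbc1_\chi$, where $\mmm$ acts on $1_\chi$ by $\chi$. The minimal finite $W$-superalgebra is
\[
W=U(\ggg,e)=\Wh(Q_\chi),\qquad (u1_\chi)(u'1_\chi)=uu'1_\chi .
\]
It acts on every $\Wh(M)$ by $(u1_\chi)v=uv$.

In \S\ref{generators} we construct generators $F$, $C$ and $\Theta_x$ ($x\in\ggg^e(0)\oplus\ggg(1)$) of $W$, where $C$ is the image of the Casimir element. The \emph{weights} of a $W$-module refer to the operators $\Theta_t$, $t\in\ttt$. If $C$ acts by a scalar, that scalar is the \emph{level}.

\subsection{}
Define $\delta,\rho\in\ttt^*$ by $\delta(t)=\half\str(\ad t|_{\ggg(-1)_+})$ and $\rho(t)=\half\str(\ad t|_{\ggg_+})$. For $\lambda\in\ttt^*$ put
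\[
c(\lambda)=-\tfrac18+(\lambda-\delta,\lambda-\delta+2\rho).
\]

\subsubsection{}
For $\lambda\in\ttt^*$ and $\sigma\in\bbc$, let $Z_\sigma(\lambda)=W/J_{\lambda,\sigma}$, where $J_{\lambda,\sigma}$ is the left ideal generated by
\[
\Theta_x\quad(x\in\ggg^e_+),\qquad \Theta_t-\lambda(t)\quad(t\in\ttt),\qquad \Theta_E-\tfrac\sigma2F .
\]
Given any $c\in\bbc$, choose $\sigma$ with $c=c(\lambda)+\half\sigma^2$ and define the \emph{Verma module} $Z(\lambda,c)=Z_\sigma(\lambda)$. We shall see that it has level $c$, and that changing the sign of $\sigma$ only switches the parity.

We call $(\lambda,c)$ \emph{matchable} if $c=c(\lambda)$. By Proposition \ref{ideal}, these are exactly the pairs for which the Verma module of \cite{ZS} exists, and that module is then $Z(\lambda,c)$.

\begin{theorem}\label{A}
Let $(\lambda,c)\in\ttt^*\times\bbc$.
\begin{itemize}
\item[(1)] $Z(\lambda,c)$ has a unique maximal submodule, namely the sum of all submodules in which the weight $\lambda$ does not occur. The simple quotient $L(\lambda,c)$ is of type $Q$ if $(\lambda,c)$ is matchable, and of type $M$ otherwise.
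\item[(2)] $L(\lambda,c)$ and $L(\lambda',c')$ are isomorphic up to parity switch if and only if $(\lambda,c)=(\lambda',c')$.
\item[(3)] Up to parity switch, every finite-dimensional simple $W$-module is some $L(\lambda,c)$, where $\lambda(h_\alpha)\in\bbz_+$ for the coroot $h_\alpha$ of each positive even root $\alpha$ of $\ggg^e(0)$. Its level $c$ is rational if $(\lambda,c)$ is matchable, and also if $\ggg=\mathfrak{spo}(2n|m)$ with $n\geqslant2$.
\item[(4)] If $\ggg=\mathfrak{spo}(2|m)$ or $G(3)$, then every complex number is the level of a finite-dimensional simple $W$-module.
\end{itemize}
\end{theorem}

The proof is in \S\ref{proofA}. For matchable pairs, (1) and (2) are \cite[Theorem 0.1(1),(2)]{ZS}. Part (3) of that theorem claims that only matchable pairs occur in (3), and that $c$ is rational for $\mathfrak{spo}(2|m)$, $\mathfrak{spo}(2n|1)$ and $G(3)$. By Theorem \ref{A}, this is true exactly for the modules of type $Q$. By (4), both claims fail for every $\mathfrak{spo}(2|m)$ and for $G(3)$.

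The smallest counterexample can be checked by hand. For $\ggg=\mathfrak{spo}(2|1)$ we have $\ttt=0$, so there is only one matchable pair. The defining relations of $W$ are $F^2=-1$, $F\Theta_E=-\Theta_EF$ and $C=2\Theta_E^2-\frac18$ \cite[Proposition 4.3]{ZS}. For every $\sigma\in\bbc$, the matrices
\[
F=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Theta_E=\frac\sigma2\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
make $\bbc^{1|1}$ a simple module of level $\half\sigma^2-\frac18$. The argument in \cite{ZS} assumes that some highest weight vector is killed by $\Theta_E$. But $\Theta_E$ has weight zero and can be invertible.

\subsubsection{}
Put $S=EF-FE+\half$. For $\mu\in\ttt^*$ and $\sigma\in\bbc$, let $M_\sigma(\mu)$ be the quotient of $U(\ggg)$ by the left ideal generated by $\ggg_+$, $f-1$, $S-\sigma$ and all $t-\mu(t)$ with $t\in\ttt$.

\begin{theorem}\label{B}
$M_\sigma(\mu)$ is a Whittaker module, and $\Wh(M_\sigma(\mu))\cong Z_\sigma(\mu+\delta)$. This $W$-module has level $-\frac18+(\mu,\mu+2\rho)+\half\sigma^2$.
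\end{theorem}

The proof is in \S\ref{proofB}. The case $\sigma=0$ is \cite[Theorem 0.2]{ZS}; the twist that appears there is trivial (Remark \ref{constant}).

\subsubsection{}
Let $\Gamma\subset\ttt^*$ be the monoid generated by the weights of $\ggg_+$. The category $\mathcal O(e)$ consists of the finitely generated $W$-modules that are sums of finite-dimensional weight spaces, with weights in a finite union of sets $\nu-\Gamma$.

\begin{theorem}\label{C}
The category $\mathcal O(e)$ has the following properties.
\begin{itemize}
\item[(1)] Up to parity switch, its simple objects are the $L(\lambda,c)$ with $(\lambda,c)\in\ttt^*\times\bbc$.
\item[(2)] Every object has finite length.
\item[(3)] $\mathcal O(e)=\bigoplus_\psi\mathcal O_\psi(e)$, where $\psi$ runs over the central characters of the Verma modules and $\mathcal O_\psi(e)$ is the Serre subcategory generated by the simple objects with central character $\psi$.
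\end{itemize}
\end{theorem}

This is \cite[Theorem 0.3]{ZS} with the non-matchable pairs included. The proof is in \S\ref{proofC}.

\subsection{}
Section \ref{secPBW} constructs the projection and deduces the PBW theorem. Section \ref{secWh} realizes the Verma modules as spaces of Whittaker vectors. Section \ref{secSimple} classifies the simple modules, and Section \ref{secO} treats $\mathcal O(e)$.

\subsection{}
The ground field is $\bbc$. Modules and submodules are $\bbz_2$-graded, homomorphisms are even, and brackets are supercommutators. We write $\Pi$ for the parity switch and $\mathrm{Sym}$ for the supersymmetric algebra. A simple module $L$ is of type $M$ or $Q$ according as $\mathrm{Hom}(L,L)\oplus\mathrm{Hom}(L,\Pi L)$ has dimension $1$ or $2$. Central characters are taken on the even part of the center. In an ordered monomial, each odd factor occurs at most once.

\section{A PBW theorem for minimal finite $W$-superalgebras}\label{secPBW}

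\subsection{}
We have
\[
\ggg=\bbb\oplus\aaa\oplus\mmm,\qquad \bbb=\bbc h\oplus\ggg(-1)_-,\qquad \aaa=\bbc F\oplus\ggg^e,
\]
and $\bbb$ is a subalgebra. Choose bases of root vectors $p_i$ of $\ggg(-1)_+$ and $q_i$ of $\ggg(-1)_-$ with $[p_i,q_j]=\delta_{ij}f$. Since $f$ has $\ttt$-weight zero, the brackets $[p_i,p_j]$, $[q_i,q_j]$, $[p_i,F]$ and $[q_i,F]$ vanish.

Let $\calf$ be the Kazhdan filtration of $U(\ggg)$, in which $\ggg(i)$ has degree $i+2$. It satisfies $[\calf_i,\calf_j]\subset\calf_{i+j-2}$ and induces filtrations of $Q_\chi$ and $W$. The ordered monomials of degree at most $n$ in $\bbb\oplus\aaa$, with the factors from $\bbb$ on the left, give a basis of $\calf_nQ_\chi$. For $x\in\mmm$ we have $(x-\chi(x))u1_\chi=[x,u]1_\chi$. So on $Q_\chi$ the operator $p_i$ lowers the degree by $1$, and $f-1$ lowers it by $2$. In particular, $Q_\chi$ is a Whittaker module.

\begin{lemma}\label{projection}
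Every Whittaker module $M$ satisfies $M=\Wh(M)\oplus\bbb M$, and $\Wh$ is exact on Whittaker modules. The resulting projection $P\colon Q_\chi\to W$ preserves the filtration.
\end{lemma}

\begin{proof}
Let $p,q$ be operators of the same parity on a superspace $X$, with $[p,q]=1$ and $p$ locally nilpotent. If they are odd, assume $p^2=q^2=0$. The operator
\[
\pi=\sum_{n\geqslant0}\frac{(-1)^n}{n!}\,q^np^n
\]
satisfies $p\pi=0$ and $\pi q=0$. It is the identity on $\ker p$ and modulo $qX$. Hence
\begin{equation}\label{split}
X=\ker p\oplus qX,
\end{equation}
and $\pi$ is the projection onto the first summand.

The element $f$ acts invertibly on $M$ and commutes with all $p_i,q_i$. So the pairs $(p_i,q_if^{-1})$ give commuting projections, and
\[
M=K\oplus\ggg(-1)_-M,\qquad K=\textstyle\bigcap_i\ker p_i .
\]
Both summands are stable under $h$ and $f^{\pm1}$. Since $[f,h]=2f$, we may apply \eqref{split} to the pair $(f-1,\half hf^{-1})$ on $K$. This gives $K=\Wh(M)\oplus hK$, while $\bbb M=hK\oplus\ggg(-1)_-M$.

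The left exact functor $\Wh$ is therefore isomorphic to the right exact functor $M\mapsto M/\bbb M$. Finally, on $Q_\chi$ each $p$ used above lowers the degree by at least as much as the corresponding $q$ raises it.
\end{proof}

\subsection{}
Fix a basis of $\aaa$ consisting of root vectors and elements of $\ttt$, and containing $F$, $E$ and $e$.

\begin{prop}\label{PBW}
The map $W\to Q_\chi/\bbb Q_\chi$ induces an isomorphism of graded algebras $\gr W\cong\mathrm{Sym}(\aaa)$. In particular, $W$ is Noetherian.

For each basis vector $x$ of $\aaa$, choose $\Theta_x\in\calf_{\deg x}W$ of the same parity, with symbol in $\mathrm{Sym}(\aaa)$ congruent to $x$ modulo $\mathrm{Sym}^{\geqslant2}(\aaa)$. Then, for any fixed order, the ordered monomials in the $\Theta_x$ of degree at most $n$ form a basis of $\calf_nW$.
\end{prop}

\begin{proof}
By the definition of the product, $\gr W$ is a subalgebra of $\gr Q_\chi=\mathrm{Sym}(\bbb\oplus\aaa)$. The space $\bbb Q_\chi$ is spanned by the basis monomials that have a factor from $\bbb$. So $\gr(Q_\chi/\bbb Q_\chi)$ is the quotient algebra $\mathrm{Sym}(\aaa)$. By Lemma \ref{projection}, the map $W\to Q_\chi/\bbb Q_\chi$ is bijective on each filtered piece. This proves the first statement. Since $\aaa$ is positively graded, the symbols of the $\Theta_x$ generate $\mathrm{Sym}(\aaa)$ freely, which proves the second.
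\end{proof}

\subsection{}\label{generators}
We now choose the $\Theta_x$. Each has the parity and the $\ttt$-weight of $x$.

(i) The element $F1_\chi$ lies in $W$. We take it as $\Theta_F$ and denote it by $F$. Then $F^2=-1$.

(ii) Let $A=U(\ggg(-1)\oplus\bbc f)/(f-1)$, a Weyl--Clifford algebra. The oscillator representation is a Lie homomorphism $\omega\colon\ggg^e(0)\to A$. It sends $x$ to the unique supersymmetrized quadratic element with $[\omega(x),z]=[x,z]$ for all $z\in\ggg(-1)$. In $U(\ggg^e(0)\oplus\ggg(-1)\oplus\bbc f)/(f-1)$, the element $x-\omega(x)$ supercommutes with $A$. Therefore
\[
\Theta_x=(x-\omega(x))1_\chi\in W,\qquad [\Theta_x,\Theta_y]=\Theta_{[x,y]}\qquad(x,y\in\ggg^e(0)).
\]
If $p_i$ has weight $\gamma_i$, then $\omega(t)=-\sum_i\gamma_i(t)\big(q_ip_i+\half(-1)^{|p_i|}\big)$ for $t\in\ttt$. Hence
\begin{equation}\label{torus}
\Theta_t=(t+\delta(t))1_\chi .
\end{equation}

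(iii) For $x\in\ggg(1)$, start with $\Theta_x=P(x1_\chi)$. A monomial of degree at most $3$ with a factor from $\bbb$ has all its factors in $\ggg(\leqslant0)$. So
\begin{equation}\label{shape}
\Theta_x=(x+r_x)1_\chi,\qquad r_x\in\calf_3U(\ggg(\leqslant0)),
\end{equation}
where $r_x$ has the parity and weight of $x$. Now replace $\Theta_E$ by $\half(\Theta_E+F\Theta_EF)=\Theta_E+\half F[F,\Theta_E]$. Since $[F,\Theta_E]\in\calf_2W$, the form \eqref{shape} is kept, and
\begin{equation}\label{anti}
F\Theta_E=-\Theta_EF .
\end{equation}

(iv) For $\Theta_e$ we may take either $\half C$, or $[\Theta_x,\Theta_y]$ for any root vectors $x,y\in\ggg(1)$ with $[x,y]=e$. Indeed, both lie in $\calf_4W$. Both have the form $(e+r)1_\chi$, where $r$ is a sum of products with at most one factor in $\ggg(1)$ and the others in $\ggg(\leqslant0)$. Reordering such a product never produces $e$, which is the only basis vector of degree $4$. In particular, we may take $\Theta_e=\Theta_E^2$.

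Of the elements in (iii) we use only \eqref{shape} and \eqref{anti}. The explicit generators of \cite[Theorems 2.2 and 2.4]{ZS} have these properties too, and the remaining generators there are those of (i), up to a scalar, those of (ii), and $C$.

\section{Verma modules and the associated Whittaker modules}\label{secWh}

\subsection{}
The algebra $U(\sss)$ is generated by $E,F,h$, subject to $[h,E]=E$, $[h,F]=-F$ and $EF+FE=h$. These relations give $[e,F]=-E$ and $[f,E]=-F$. It follows that $S$ anticommutes with $E$ and $F$, and that
\begin{equation}\label{scasimir}
FS=2Ef+Fh-\tfrac32F,\qquad C_\theta=\half S^2-\tfrac18,
\end{equation}
where $C_\theta=ef+fe+\half h^2-\half(EF-FE)$ is the Casimir element of $\sss$.

Let $V=\bbc w\oplus\bbc Dw$, where $w$ is even and $D$ is an odd operator with $D^2=-1$. Let $\Sigma$ act by $\sigma$ on $w$ and by $-\sigma$ on $Dw$. Let $\tau$ be the shift $\varphi(h)\mapsto\varphi(h+1)$ of $\bbc[h]$. On $Y_\sigma=\bbc[h]\otimes V$, let $h$ act by multiplication and put
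\begin{equation}\label{model}
F=\tau\otimes D,\qquad E=\half F^{-1}\big(h+\half-\Sigma\big).
\end{equation}

\begin{lemma}\label{rankone}
These formulas define an $\sss$-module on which $S$ acts as $\Sigma$ and $\ker(f-1)=V$. It is generated by $w$, and the annihilator of $w$ is the left ideal generated by $f-1$ and $S-\sigma$.
\end{lemma}

\begin{proof}
We have $Fh=(h+1)F$ and $F\Sigma=-\Sigma F$. So $FE=\half(h+\half-\Sigma)$ and $EF=\half(h-\half+\Sigma)$. The defining relations follow, and so does $S=\Sigma$. Also $f=\tau^2\otimes1$, whence $\ker(f-1)=V$.

Consider the quotient of $U(\sss)$ by the stated left ideal. The image of $\bbc[h]+\bbc[h]F$ in it is stable under $h$ and $F$. By \eqref{scasimir} and $EF=h-FE$, it is also stable under $E$, so it is the whole quotient. The natural map from this quotient to $Y_\sigma$ is therefore bijective.
\end{proof}

Let $\ttt$ act on $Y_\sigma$ by $\mu$ and let $\ggg_+$ act by zero. By Lemma \ref{rankone},
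\[
M:=M_\sigma(\mu)=U(\ggg)\otimes_{U(\ggg_0\oplus\ggg_+)}Y_\sigma=U(\ggg_-)\otimes Y_\sigma .
\]
It is generated by $w\in\Wh(M)$. So it is a quotient of $Q_\chi$, and hence a Whittaker module. Put $\lambda=\mu+\delta$.

\begin{lemma}\label{top}
We have $J_{\lambda,\sigma}w=0$ and $Cw=(c(\lambda)+\half\sigma^2)w$.
\end{lemma}

\begin{proof}
The eigenvalues of $h_0$ on $M$ lie in $\mu(h_0)-\bbz_+$. The top eigenspace of $M$ is $Y_\sigma$, so that of $\Wh(M)$ is $V$. Hence $V$ is killed by $\Theta_x$ for $x\in\ggg^e_+$ and is stable under $\Theta_E$. By \eqref{torus}, $\Theta_t$ acts on $V$ by $\lambda(t)$.

The element $r_E$ in \eqref{shape} has weight zero. So it is congruent modulo $U(\ggg)\ggg_+$ to an element of $U(\ttt\oplus\bbc h\oplus\bbc F\oplus\bbc f)$. On $V$ we have $F=D=-F^{-1}$, so \eqref{model} gives
\[
\Theta_E|_V=\half D\Sigma+T|_V,
\]
where $T$ is a polynomial in the operators $h$ and $F^{\pm1}$. These operators commute with $1\otimes D$, so $T|_V$ commutes with $D$. But $\Theta_E|_V$ and $D\Sigma$ anticommute with $D$, the former by \eqref{anti}. Hence $T|_V=0$ and $\Theta_Ew=\frac\sigma2Fw$.

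On vectors killed by $\ggg_+$, the Casimir element of $\ggg$ acts as the Casimir element of $\ggg_0$ plus the element of $\mathfrak h$ dual to $\str(\ad(\cdot)|_{\ggg_+})$. This functional equals $2\rho$ on $\ttt$. It vanishes on $h$, because $\ggg_+$ is an $\sss$-module. So $Cw=(C_\theta+(\mu,\mu+2\rho))w$, and \eqref{scasimir} completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{B}}\label{proofB}
By Lemma \ref{projection}, the surjection $Q_\chi\to M$ gives $\Wh(M)=Ww$. Lemma \ref{top} then gives the level and a surjection $Z_\sigma(\lambda)\to\Wh(M)$.

Apply Proposition \ref{PBW} with $\Theta_e=\Theta_E^2$. It shows that $W$ is spanned by the products
\[
\Theta_-F^\iota\,\Theta_E^k\,\Theta_0\Theta_+\qquad(\iota\in\{0,1\},\ k\in\bbz_+),
\]
where $\Theta_-$, $\Theta_0$, $\Theta_+$ denote ordered monomials in the generators attached to $\ggg^e_-$, $\ttt$, $\ggg^e_+$. By \eqref{anti}, the span of $1$ and $F$ in $Z_\sigma(\lambda)$ is stable under $\Theta_E$. Hence $Z_\sigma(\lambda)$ is spanned by the images of the elements
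\begin{equation}\label{basis}
\Theta_-F^\iota .
\end{equation}

On the other hand, $\ggg_-=\ggg(-1)_-\oplus\ggg^e_-$, so $M/\ggg(-1)_-M\cong U(\ggg^e_-)\otimes Y_\sigma$ as $\mathfrak h$-modules. This is the free $\bbc[h]$-module on $U(\ggg^e_-)\otimes V$. By Lemma \ref{projection},
\[
\Wh(M)\cong M/\bbb M\cong U(\ggg^e_-)\otimes V
\]
as $\ttt$-modules. So the dimension of each weight space of $\Wh(M)$ is finite and equals the number of elements \eqref{basis} that map into it. Their images span $\Wh(M)$, so they form a basis. Hence $Z_\sigma(\lambda)\to\Wh(M)$ is an isomorphism, and \eqref{basis} gives a basis of $Z_\sigma(\lambda)$. \qed

\subsection{}
We now compare our definitions with those of \cite{ZS}. Let $t_1,\dots,t_l$ be a basis of $\ttt$. By Proposition \ref{PBW}, for any $(\lambda,c)$ the monomials
\[
\Theta_-F^\iota\prod_i\big(\Theta_{t_i}-\lambda(t_i)\big)^{k_i}(C-c)^k\,\Theta_E^\varepsilon\,\Theta_+\qquad(\iota,\varepsilon\in\{0,1\})
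\]
form a basis of $W$. Let $I_{\lambda,c}$ be the span of those that are not of the form \eqref{basis}. The Verma module of \cite{ZS} is $W/I_{\lambda,c}$.

\begin{prop}\label{ideal}
$I_{\lambda,c}$ is a left ideal if and only if $c=c(\lambda)$. In that case $I_{\lambda,c}=J_{\lambda,0}$.
\end{prop}

\begin{proof}
Suppose $c=c(\lambda)$. The rightmost factor of each monomial spanning $I_{\lambda,c}$ kills the generator of $Z_0(\lambda)$, and the other monomials map to a basis. So $I_{\lambda,c}=J_{\lambda,0}$. Conversely, if $I_{\lambda,c}$ is a left ideal, then it contains $J_{\lambda,0}$ and $C-c$, but not $1$. So $Z_0(\lambda)$ has a nonzero quotient of level $c$, and $c=c(\lambda)$.
\end{proof}

\begin{rem}\label{constant}
The matchability condition of \cite{ZS} reads $c=c_0+(\lambda,\lambda+2\rho-2\delta)$, where $c_0$ is a structure constant of $W$. For $W/I_{\lambda,c}$ to be a module, Proposition \ref{ideal} forces
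\[
c_0=-\tfrac18+(\delta,\delta-2\rho).
\]
The closed formula for $c_0$ in \cite{ZS} must be replaced by this one. For $\mathfrak{osp}(1|2)$ it is evaluated as $-\frac1{16}$ in \cite[Remark 3.3]{ZS}, whereas the relation in \cite[Proposition 4.3]{ZS} gives $-\frac18$. Consequently the twist $\epsilon=c_0+\frac18-(\delta,\delta-2\rho)$ in \cite[Theorem 0.2]{ZS} is zero.

The module $M(\mu)$ of \cite{ZS} is defined with $E+\half Fh-\frac34F$ and $C_\theta+\frac18$ in place of $S$. By \eqref{scasimir} and $F^2S=-Sf$, the left ideal is the same, so $M(\mu)=M_0(\mu)$.
\end{rem}

\section{Irreducible quotients and their isomorphism classes}\label{secSimple}

\subsection{}
We identify $Z_\sigma(\lambda)$ with $\Wh(M_\sigma(\lambda-\delta))$. It is the sum of its weight spaces, and its $\lambda$-weight space is $V=\bbc w\oplus\bbc Fw$. Every other weight $\nu$ satisfies $(\lambda-\nu)(h_0)\in\bbz_{>0}$.

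\begin{lemma}\label{vector}
Let $N$ be a nonzero $W$-module that is finite-dimensional or lies in $\mathcal O(e)$. Then there is a nonzero homomorphism $Z_\sigma(\lambda)\to N$ for some $\lambda$ and $\sigma$.
\end{lemma}

\begin{proof}
Choose a nonzero weight space $N_\lambda$ with the real part of $\lambda(h_0)$ maximal. It is finite-dimensional, killed by $\Theta_x$ for $x\in\ggg^e_+$, and stable under $F$ and $\Theta_E$. Its even part is nonzero, because $F$ is odd and invertible. Choose an even eigenvector $v\in N_\lambda$ of $F\Theta_E$, and write its eigenvalue as $-\sigma/2$. Then $\Theta_Ev=\frac\sigma2Fv$, so $J_{\lambda,\sigma}v=0$.
\end{proof}

\subsection{The proof of Theorem \ref{A}}\label{proofA}
(1) and (2). A submodule of $Z_\sigma(\lambda)$ in which $\lambda$ occurs contains $w$ or $Fw$, and so is the whole module. Hence the sum of the other submodules is the unique maximal submodule. The simple quotient $L_\sigma(\lambda)$ still has $\lambda$-weight space $V$.

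An isomorphism $L_\sigma(\lambda)\to L_{\sigma'}(\lambda')$ preserves the top eigenspace of $\Theta_{h_0}$ and its even part. So it sends $w$ to a multiple of the generator. The eigenvalues of $\Theta_t$ and $F\Theta_E$ then give $\lambda=\lambda'$ and $\sigma=\sigma'$. For the same reason, every even endomorphism of $L_\sigma(\lambda)$ is a scalar.

By \eqref{anti}, the generator $Fw$ of $Z_\sigma(\lambda)$ is killed by $J_{\lambda,-\sigma}$. This gives a surjection $Z_{-\sigma}(\lambda)\to\Pi Z_\sigma(\lambda)$, which is bijective because the characters agree. Thus $\Pi L_\sigma(\lambda)\cong L_{-\sigma}(\lambda)$. So $L_\sigma(\lambda)$ is of type $Q$ if $\sigma=0$ and of type $M$ otherwise. Moreover $(\lambda,\sigma^2)$, or equivalently $(\lambda,c)$, classifies these modules up to parity switch.

\smallskip
(3) Let $N$ be a finite-dimensional simple module. By Lemma \ref{vector}, $N\cong L_\sigma(\lambda)$ for some $\lambda,\sigma$; let $c$ be its level. By \S\ref{generators}(ii), $N$ is a $\ggg^e(0)$-module in which $w$ is a highest weight vector. So $\lambda(h_\alpha)\in\bbz_+$ by $\mathfrak{sl}(2)$-theory.

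Let $\ggg_\bbq$ be the rational span of a Chevalley basis. After applying an automorphism $\exp(z\ad h)$, we may assume $E,F\in\ggg_\bbq$. Then the invariant form and all constructions of \S\ref{secPBW} are defined over $\bbq$. By the list in \S\ref{setup}, the Lie algebra $\ggg^e(0)_{\bar0}$ is semisimple with Cartan subalgebra $\ttt$. So all weights of $N$ are rational. In particular $c(\lambda)\in\bbq$, which settles the matchable case.

Now let $\ggg=\mathfrak{spo}(2n|m)$ with $n\geqslant2$. There are even root vectors $x,y\in\ggg_\bbq(1)$ with $[x,y]=e$. Expand $C$ in the basis of Proposition \ref{PBW} with $\Theta_e=[\Theta_x,\Theta_y]$. Since $C\in\calf_4W$ is even of weight zero,
\[
C=a(\Theta_x\Theta_y-\Theta_y\Theta_x)+bF\Theta_E+u,
\]
where $a,b$ are scalars and $u$ lies in the image of $U(\ggg^e_\bbq(0))$. The first two terms have ordinary trace zero on $N$, the second by \eqref{anti}. Hence $c\dim N=\tr_N u$. The composition factors of $N$ over $\ggg^e(0)$ are simple modules with rational highest weights, so they are defined over $\bbq$. Thus $\tr_Nu\in\bbq$ and $c\in\bbq$.

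\smallskip
(4) For these $\ggg$ the space $\ggg(1)$ is purely odd. By Proposition \ref{PBW} with $\Theta_e=\half C$, the algebra $W$ is a free right module of rank $2^{\sfr+1}$ over its subalgebra $B\cong U(\ggg^e(0))\otimes\bbc[C]$. Given $c\in\bbc$, let $\bbc_c$ be the one-dimensional $B$-module on which $\ggg^e(0)$ acts by zero and $C$ acts by $c$. Then $W\otimes_B\bbc_c$ has dimension $2^{\sfr+1}$ and level $c$. Any simple quotient of it is as required. \qed

\section{On the category $\mathcal O$}\label{secO}

\subsection{}
We use Harish-Chandra's theorem for the reductive Lie algebra $\ggg_{\bar0}$, in the form that only finitely many Verma modules have a given central character.

\begin{lemma}\label{length}
Every $Z_\sigma(\lambda)$ has finite length.
\end{lemma}

\begin{proof}
Put $M=M_\sigma(\lambda-\delta)$. If $N\subset\Wh(M)$ is a submodule, then $U(\ggg)N$ is a quotient of a sum of copies of $Q_\chi$ and $\Pi Q_\chi$. By exactness, $\Wh(U(\ggg)N)=N$. So it suffices to show that $M$ has finite length. In this proof, weights refer to $\ttt\subset\ggg$.

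Each weight space $M_\nu$ is finitely generated over $\bbc[h]$. By \eqref{split}, the kernel of $f-1$ on $M_\nu$ is finite-dimensional, and hence so is that of each power of $f-1$. These kernels span $M$ and are stable under the center $\mathcal Z$ of $U(\ggg_{\bar0})$. Since $M$ is finitely generated over $U(\ggg_{\bar0})$, it is killed by an ideal $\mathcal I\subset\mathcal Z$ of finite codimension. Let $X\subset\ttt^*$ be the set of restrictions of the highest weights of the Verma $\ggg_{\bar0}$-modules killed by $\mathcal I$. This set is finite.

Let $M'$ be a nonzero subquotient of $M$, and let $\nu$ be a weight of $M'$ with the real part of $\nu(h_0)$ maximal. Then $\ggg_+M'_\nu=0$, so $\Wh(M')_\nu$ is the kernel of $f-1$ on $M'_\nu$. It is nonzero, and it is finite-dimensional by exactness. So it contains an eigenvector $v$ of $\Omega=ef+fe+\half h^2$.

Every element of $\mathcal Z$ is congruent modulo $U(\ggg_{\bar0})(\ggg_{\bar0})_+$ to a polynomial in $\ttt$ and $\Omega$. So $\mathcal Z$ acts on $v$ as it does on a highest weight vector with $\ttt$-weight $\nu$ and the same eigenvalue of $\Omega$. Hence $\nu\in X$. By exactness, the length of $M$ is at most $\sum_{\nu\in X}\dim\Wh(M)_\nu$.
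\end{proof}

\subsection{The proof of Theorem \ref{C}}\label{proofC}
The Verma modules lie in $\mathcal O(e)$ by \eqref{basis}. So (1) follows from Lemma \ref{vector} and Theorem \ref{A}.

Since $W$ is Noetherian, repeated use of Lemma \ref{vector} gives every object a finite filtration whose factors are quotients of modules $Z_\sigma(\lambda)$. So (2) follows from Lemma \ref{length}.

An even central element of $W$ preserves the line $\bbc w$, and therefore acts on $Z_\sigma(\lambda)$ by a scalar. By (1) and (2), every object is killed by a finite product of kernels of the resulting central characters. The Chinese remainder theorem now gives (3). \qed

\begin{thebibliography}{KMP}

\bibitem[ABF]{ABF} D. Arnaudon, M. Bauer and L. Frappat, \emph{On Casimir's ghost}, Comm. Math. Phys. \textbf{187} (1997), 429--439.

\bibitem[BGK]{BGK} J. Brundan, S. M. Goodwin and A. Kleshchev, \emph{Highest weight theory for finite $W$-algebras}, Int. Math. Res. Not. (2008), Art. ID rnn051.

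\bibitem[CC]{CC} C.-W. Chen and S.-J. Cheng, \emph{Whittaker modules and representations of finite $W$-algebras of queer Lie superalgebras}, arXiv:2512.24030.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Super duality for Whittaker modules and finite $W$-algebras}, arXiv:2410.08617.

\bibitem[G]{G} N. Genra, \emph{Finite $W$-algebras of $\mathfrak{osp}_{1|2n}$ and ghost centers}, arXiv:2210.16729.

\bibitem[KMP]{KMP} V. G. Kac, P. M\"oseneder Frajria and P. Papi, \emph{Unitarity of minimal $W$-algebras and their representations II: Ramond sector}, Japan. J. Math. \textbf{20} (2025), 169--281.

\bibitem[KW]{KW} V. G. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004), 400--458.

\bibitem[Ka]{Ka} A. Kalmykov, \emph{Yangians, mirabolic subalgebras, and Whittaker vectors}, arXiv:2310.06669.

\bibitem[Li]{Li} G. Liu, \emph{Root vector localization and minimal nilpotent finite $W$-algebras}, arXiv:2611.05855.

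\bibitem[Lo]{Lo} I. Losev, \emph{On the structure of the category $\mathcal O$ for $W$-algebras}, arXiv:0812.1584.

\bibitem[MS]{MS} D. Mili\v{c}i\'{c} and W. Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997), 503--520.

\bibitem[Pi]{Pi} G. Pinczon, \emph{The enveloping algebra of the Lie superalgebra $\mathfrak{osp}(1,2)$}, J. Algebra \textbf{132} (1990), 219--242.

\bibitem[PS]{PS} E. Poletaeva and V. Serganova, \emph{On Kostant's theorem for the Lie superalgebra $Q(n)$}, Adv. Math. \textbf{300} (2016), 320--359.

\bibitem[P]{P} A. Premet, \emph{Enveloping algebras of Slodowy slices and the Joseph ideal}, J. Eur. Math. Soc. \textbf{9} (2007), 487--543.

\bibitem[SX]{SX} B. Shu and H. Xiao, \emph{Super formal Darboux--Weinstein theorem and finite $W$-superalgebras}, J. Algebra \textbf{550} (2020), 242--265.

\bibitem[ZS1]{ZS1} Y. Zeng and B. Shu, \emph{Finite $W$-superalgebras for basic Lie superalgebras}, J. Algebra \textbf{438} (2015), 188--234.

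\bibitem[ZS2]{ZS2} Y. Zeng and B. Shu, \emph{Minimal $W$-superalgebras and the modular representations of basic Lie superalgebras}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 123--188.

\bibitem[ZS]{ZS} Y. Zeng and B. Shu, \emph{Highest weight theory for minimal finite $W$-superalgebras and related Whittaker categories}, arXiv:2209.00921.

\end{thebibliography}
\end{document}
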